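# Kähler–Einstein Metrics on the Moduli Spaces of Points in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Fano variety $X_n=(\mathbb P^2)^n/\!/SL_3$ of $n$ ordered points in the plane is K-stable and carries a Kähler–Einstein metric for every $n\ge5$. We determine the symmetric log canonical centres of $X_n$ by means of multiplier ideals and covariants of low degree. The $\mathfrak S_n$-equivariant alpha invariant is equal to $2/3$ if $3$ divides $n$, and it is at least $1$ otherwise.

## 1. INTRODUCTION

The projective invariants of $n$ points in the plane are the polynomials in the brackets $[ijk]$. The variety $X_n=(\mathbb P^2)^n/\!/SL_3$ which they define was studied by Coble, and it is one of the basic examples of geometric invariant theory (cf. [6]). It is a Fano variety of dimension $2n-8$. If $3\nmid n$, it is smooth and belongs to the Fano moduli spaces of subspace quivers (cf. [1, 7]).

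A Fano variety has a Kähler–Einstein metric if and only if it is K-polystable (cf. [14]). This condition is hard to verify in high dimension, even for the classical moduli spaces. For moduli of vector bundles the problem is posed in [19], and we refer to [21] for recent work in rank two. The variety $X_5$ is the del Pezzo surface of degree five, whose metric was found by Tian and Yau [17]. We know of no answer in the literature for any $n\ge7$.

Here we settle the problem for the whole series: $X_n$ is K-stable for every $n\ge 5$, without exception (Theorem 5.2). By association the same holds for $n$ points in $\mathbb P^{n-4}$. We do not treat the other configuration spaces in higher dimension.

By the work of Zhuang [20], a failure of K-polystability produces a log canonical centre which is invariant under the symmetric group. Following Nadel [15] and Cheltsov and Shramov [5], we study such a centre through a vanishing theorem and the group action on the sections of its ideal.

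We carry this out on $(\mathbb P^2)^n$ instead of the quotient. There the number of sections of the multiplier ideal is a polynomial of degree at most two in each variable. In most cases this yields a symmetric covariant of low degree, and classical invariant theory shows that there is none. The configurations on a conic need a separate argument, which uses a theorem of Keel and McKernan [11].

The outcome is that there are no centres if $3\nmid n$. If $3\mid n$, the only possible centres are explicit divisors of degree two in each point, and these do not destabilise.

No computer calculation is used.

## 2. PRELIMINARIES

In this section we describe the varieties $X_n$ and collect the results on Fano varieties which we use. The ground field is $\mathbb C$.

Let $V=\mathbb C^3$, $G=SL(V)$ and $Y_k=(\mathbb P^2)^k$. For $a\in\mathbb N^k$, where $0\in\mathbb N$, we have
$$H^0(Y_k,\mathcal O(a))=S^{a_1}V^*\otimes\cdots\otimes S^{a_k}V^*.$$
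We set $Y=Y_n$ and $X=X_n=Y/\!/G$, with respect to $\mathcal O(1,\dots,1)$.

A configuration is stable if and only if fewer than $n/3$ of its points coincide and fewer than $2n/3$ are collinear. For semistability one allows equality. The stable locus $Y^s$ is a principal $PGL_3$-bundle over a smooth open set $X^s\subset X$ (cf. [6]). The symmetric group $\mathfrak S_n$ acts on $Y$ and on $X$.

**Lemma 2.1.** *Let $n\ge5$. Then $X$ is a Fano variety with klt singularities, $-K_X$ corresponds to $\mathcal O(3,\dots,3)$, and $\operatorname{Aut}X$ is finite.*

*Proof.* The loci where $\lceil n/3\rceil$ points coincide or $\lceil 2n/3\rceil$ points are collinear have codimension $2(\lceil n/3\rceil-1)$ and $\lceil 2n/3\rceil-2$. Hence $Y\setminus Y^s$ has codimension at least $2$, and at least $3$ if $n\ge7$.

The variety $X$ is normal. So a prime divisor of $X$ is generically Cartier, and its preimage contains a divisor of $Y$. Therefore $X\setminus X^s$ also has codimension at least $2$.

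For the quotient map $q:Y^s\to X^s$ we have $q^*K_{X^s}=K_{Y^s}$. It follows that $-K_X$ is the ample class induced by $\mathcal O(3,\dots,3)$. A $\mathbb Q$-Gorenstein reductive quotient of a smooth variety is klt (cf. [3]).

Let $n\ge7$. Then $H^1(Y^s,\mathcal O)=H^1(Y,\mathcal O)=0$. By the exact sequence
$$0\to\mathfrak{sl}_3\otimes\mathcal O\to T_{Y^s}\to q^*T_{X^s}\to0,$$
the module $H^0(Y^s,q^*T_{X^s})$ is a quotient of $H^0(Y,T_Y)=\mathfrak{sl}_3^{\oplus n}$. It has no invariants, so $X$ has no vector fields. Since $\operatorname{Aut}X$ is a linear algebraic group, it is finite.

The cases $n=5,6$ are classical. Indeed, $X_5$ is the quintic del Pezzo surface, and $X_6$ is the double cover of $\mathbb P^4$ branched along the Igusa quartic (cf. [6]), whose projective automorphism group is $\mathfrak S_6$. $\bullet$

For a prime divisor $E$ on a birational model $\mu:X'\to X$, let $A(E)$ be its log discrepancy and let
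$$S(E)=\frac1{\operatorname{vol}(-K_X)}\int_0^\infty\operatorname{vol}(-\mu^*K_X-tE)\,dt .$$
We denote by $\alpha_n$ the equivariant alpha invariant of $X_n$ (cf. [16]). It is the infimum of the log canonical thresholds of all $\mathfrak S_n$-invariant effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}-K_X$.

**Definition 2.1.** Let $0<\lambda<1$. A subvariety $Z\subsetneq X$ is a *centre of level $\lambda$* if there is an $\mathfrak S_n$-invariant effective $\mathbb Q$-divisor $\Delta\sim_{\mathbb Q}-\lambda K_X$ such that $(X,\Delta)$ is log canonical and $Z$ is its only log canonical centre.

In particular, a centre is irreducible and $\mathfrak S_n$-invariant. The following proposition combines known results.

**Proposition 2.2.**

*(i) If $X$ is not K-polystable, there is a prime divisor $E$ over $X$ with $A(E)\le S(E)$ whose image in $X$ is a centre.*

*(ii) If $\alpha_n<c\le1$, there is a centre of level less than $c$.*

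*(iii) A centre $Z$ is normal, and $-K_Z$ is $\mathbb Q$-linearly equivalent to the sum of an ample and an effective $\mathbb Q$-divisor.*

*Proof.* (i) A divisor over $X$ is called special if it is induced by a nontrivial special test configuration. There is an invariant special divisor $E$ with $A(E)\le S(E)$, for the following reasons.

If $X$ is not K-semistable, the infimum of $A/S$ is less than $1$ and is attained by an invariant divisor (cf. [14] and [20], Theorem 1.2 and the postscript note). Such a minimiser is special [2].

If $X$ is K-semistable, there is an equivariant test configuration with Futaki invariant $0$ which is not a product ([20], Theorem 1.1). It is special by [13], and its divisor satisfies $A(E)=S(E)$ by [9].

For every special divisor $E$ there are $\lambda<1$ and an effective $\Delta\sim_{\mathbb Q}-\lambda K_X$ such that $(X,\Delta)$ is log canonical with $E$ as its only log canonical place. This is a theorem of Zhuang ([18], Theorem 4.12). Since $E$ is invariant, the average of $\Delta$ over $\mathfrak S_n$ has the same properties.

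(ii) There is an invariant $\Delta\sim_{\mathbb Q}-\lambda K_X$ with $\lambda<c$ such that $(X,\Delta)$ is log canonical but not klt. Let $Z$ be a minimal log canonical centre. By equivariant tie breaking ([5], Lemma 2.8) we can change $\Delta$, increasing $\lambda$ arbitrarily little, so that the log canonical centres are exactly the translates of $Z$. Distinct minimal centres are disjoint, and their union is connected by the Kollár–Shokurov theorem. Hence there is only one translate.

(iii) By subadjunction [8], $Z$ is normal and $(K_X+\Delta)|_Z\sim_{\mathbb Q}K_Z+\Delta_Z$ with $\Delta_Z\ge0$. The divisor $-(K_X+\Delta)$ is ample. $\bullet$

## 3. SYMMETRIC INVARIANTS AND COVARIANTS

**Definition 3.1.** A form on $Y_m$ has *degree $e$* if it is homogeneous of degree $e$ in each point. It is *semisymmetric* if it is symmetric or alternating in the $m$ points.

Thus a semisymmetric form of degree $e$ is an element of
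$$S^m(S^eV^*)\qquad\text{or}\qquad\Lambda^m(S^eV^*).\tag{1}$$
The equation of a $G\times\mathfrak S_m$-invariant hypersurface of $Y_m$ is a semisymmetric invariant.

*Example 3.1.* For $3\mid m$ let
$$D_m=\sum\ [i_1i_2i_3]^2\,[i_4i_5i_6]^2\cdots[i_{m-2}i_{m-1}i_m]^2,$$
where we sum over all partitions of $\{1,\dots,m\}$ into triples. This is a symmetric invariant of degree $2$. It is nonzero, since it is positive on general real vectors.

*Example 3.2.* Evaluate the six quadratic monomials at six points and let $Q_6$ be the determinant. It is an alternating invariant of degree $2$, which vanishes exactly when the points lie on a conic.

**Lemma 3.1.** *Let $m\ge4$.*

*(i) There is no nonzero semisymmetric invariant of degree $1$. The same holds for $SL_2$-invariants of $m$ points on a line.*

*(ii) Up to scalars, the only semisymmetric invariants of degree $2$ are $D_m$ for $3\mid m$ and $Q_6$ for $m=6$.*

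*(iii) For $0\le e\le3$ the modules (1) contain neither $V$ nor $V^*$.*

*Proof.* For $e=1$ the symmetric power is irreducible of dimension greater than $3$, and the exterior power is zero. This is also true for binary variables.

Let $e=2$. We have the classical decomposition
$$S^m(S^2V^*)=\bigoplus_\nu \mathbb S_{2\nu}V^*,$$
where $\nu$ runs over the partitions of $m$ with at most three parts. All highest weights are even, so $V$ and $V^*$ do not occur. The trivial module occurs only for $\nu=(m/3,m/3,m/3)$. The module $\Lambda^m(S^2V^*)$ is irreducible of dimension $15$, $6$, $1$ for $m=4,5,6$, and it vanishes for $m>6$.

For $e=0$ and $e=3$ the scalar matrices in $G$ act trivially on (1), but not on $V$ or $V^*$. $\bullet$

A rational map $Y_m\dashrightarrow\mathbb P^2$ is given by three forms without common factor. If the map is $\mathfrak S_m$-invariant, they have the same degree in each point. We call this the degree of the map.

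**Proposition 3.2.** *For $m\ge4$, a $G$-equivariant and $\mathfrak S_m$-invariant rational map $Y_m\dashrightarrow\mathbb P^2$ has degree at least $4$.*

*Proof.* The triple of forms is unique up to a scalar. So it is a $G$-invariant element of $(S^eV^*)^{\otimes m}\otimes V$ on which $\mathfrak S_m$ acts by a character. Now apply Lemma 3.1(iii). $\bullet$

## 4. THE CENTRES OF $X_n$

Throughout this section $n\ge6$, and $Z$ is a centre of level $\lambda$ with divisor $\Delta$.

### 4.1 *The multiplier ideal*

**Lemma 4.1.** *$Z$ meets $X^s$.*

*Proof.* We may suppose $3\mid n$. Then $X\setminus X^s$ is covered by the images of two kinds of closed invariant sets: a given set of $n/3$ points coincides, or a given set of $2n/3$ points is collinear.

If $Z\subset X\setminus X^s$, then $Z$ lies in one of these images. By symmetry it lies in all images of the same kind. The closed semistable orbit over a point of $Z$ then lies in all the corresponding closed sets. Hence all $n$ points are collinear, which contradicts semistability. $\bullet$

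Let $T\subset Y$ be the closure of $q^{-1}(Z\cap X^s)$. It is irreducible and $G\times\mathfrak S_n$-invariant, and $T\cap Y^s$ is normal. If one bracket vanished on $T$, all brackets would vanish. Therefore *a general configuration in $T$ has no three collinear points*.

Let $\mathcal D$ be the closure of $q^*\Delta$ in $Y$. Its class is $\mathcal O(3\lambda,\dots,3\lambda)$. Let $J$ be its multiplier ideal and $W$ the subscheme defined by $J$. Both are $G\times\mathfrak S_n$-invariant. Since $(Y,\mathcal D)$ is log canonical on $Y^s$, we have
$$W\cap Y^s=T\cap Y^s\tag{2}$$
as schemes. Outside $Y^s$ the scheme $W$ may have further components.

Let $\pi_k:Y\to Y_k$ be the projection to the first $k$ factors, and put $T_k=\pi_k(T)$ and $W_k=\pi_k(W)$. For $a\in\mathbb N^n$ the class $\mathcal O(a)-K_Y-\mathcal D$ is ample. Nadel's vanishing theorem and its relative form (cf. [12, 15]) give
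$$H^i(Y,J(a))=0,\qquad R^i\pi_{k*}J(a)=0\qquad(i>0).\tag{3}$$

The Grothendieck group of $Y_k$ is generated by line bundles. Hence for every coherent sheaf $M$ on $Y_k$ the function $\chi(M(a))$ is a polynomial of degree at most $2$ in each $a_i$. By (3), this holds for
$$P(a)=\dim H^0(Y,J(a)),\qquad a\in\mathbb N^n.$$

**Lemma 4.2.**

*(i) The fibres of $W\to W_k$ are connected.*

*(ii) If $T\to T_k$ is generically finite, the fibre of $W$ over a general point of $T_k$ is one reduced point. In particular $T\to T_k$ is birational.*

*(iii) If a fibre of $W_k\to Y_{k-1}$ is not the whole plane, every curve contained in it has degree at most $2$.*

*Proof.* (i) By (3) the map $\mathcal O_{Y_k}\to\pi_{k*}\mathcal O_W$ is surjective. The Stein factorisation gives the assertion.

(ii) By (2), a general point of $T$ is an isolated reduced point of its fibre in $W$. By (i) it is the whole fibre.

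(iii) The ideal $J_k=\pi_{k*}J$ has zero set $W_k$. By (3) and the Leray spectral sequence, its higher direct images on $Y_{k-1}$ vanish. The second direct image commutes with base change, since the fibres have dimension $2$. So the ideal $I$ generated by $J_k$ on the given plane satisfies $H^2(I)=0$.

Let $\delta$ be the degree of the divisorial part of the scheme defined by $I$. Then $I\subset\mathcal O(-\delta)$ with a quotient of finite length. Hence $H^2(\mathcal O(-\delta))=0$, i.e. $\delta\le2$. $\bullet$

We set $d_k=\dim T_k-\dim T_{k-1}$.

**Lemma 4.3.** *We have $2\ge d_1\ge\dots\ge d_n$, and $(d_{n-1},d_n)$ is one of*
$$(2,1),\qquad(2,0),\qquad(1,1),\qquad(1,0).$$

*Proof.* By symmetry, the fibre of $T_{k+1}$ over $(x_1,\dots,x_k)$ is contained in the fibre of $T_k$ over $(x_2,\dots,x_k)$. Hence $d_{k+1}\le d_k$. Since $T\ne Y$, we have $d_n\le1$.

Suppose $d_{n-1}=0$. Then $T\to T_{n-2}$ is birational by Lemma 4.2(ii). The transposition of the last two points preserves its fibres. So $x_{n-1}=x_n$ on $T$, which is impossible. $\bullet$

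In the first case $Z$ is a divisor. We now exclude the other three cases.

### 4.2 *Graphs of covariants*

**Proposition 4.4.** *The case $(d_{n-1},d_n)=(2,0)$ does not occur.*

*Proof.* By Lemma 4.2(ii), $T$ is the graph of a rational map $\varphi:Y_{n-1}\dashrightarrow\mathbb P^2$. By Proposition 3.2 its degree $e$ is at least $4$. Since $T$ dominates every product of $n-1$ factors, we have
$$P(a)=0\quad\text{if some } a_i=0.\tag{4}$$

Let $y\in Y_{n-2}$ be general. Let $W_y\subset\mathbb P^2\times\mathbb P^2$ be the fibre of $W$ and $J_y$ its ideal. By (3) and generic base change, $J_y(a,b)$ has no higher cohomology for $a,b\ge0$.

Both projections of $W_y$ to $\mathbb P^2$ have a single point as general fibre. Hence $\dim W_y=2$, and $J_y(a,b)$ has no sections if $ab=0$. So $\chi(\mathcal O_{W_y}(a,b))$ is a polynomial of total degree $2$ whose values on both axes are known:
$$\chi(\mathcal O_{W_y}(a,b))=\binom{a+2}2+\binom{b+2}2-1+e'ab .$$
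Here $e'$ is the intersection number of the two-dimensional cycle of $W_y$ with a product of two lines. This cycle contains the graph of $\varphi(y,\cdot)$, so $e'\ge e\ge4$. We obtain
$$\dim H^0(J_y(1,1))=9-(5+e')\le0 .$$

Thus a section of $J(a)$ with $a_{n-1}=a_n=1$ vanishes on the general fibre and is zero. By symmetry,
$$P(a)=0\quad\text{if two of the } a_i \text{ are equal to } 1.\tag{5}$$
The polynomial $P$ has degree at most $2$ in each variable. By (4) and (5) there is a constant $\kappa$ with
$$P(a_1,\dots,a_{n-1},1)=\kappa\prod_{i=1}^{n-1}\binom{a_i}2 .$$

The left side is the Hilbert polynomial of $\pi_{n-1*}J(0,\dots,0,1)$, so $\kappa$ is the rank of this sheaf. Its general fibre is the space of linear forms vanishing at one point. Therefore $\kappa=2$ and
$$\dim H^0(Y,J(2,\dots,2,1))=2 .$$

The group $G$ acts trivially on a space of dimension $2$. Since $n-1\ge5$, the group $\mathfrak S_{n-1}$ acts on it by a sum of characters. So there is a nonzero $G$-invariant in $(S^2V^*)^{\otimes(n-1)}\otimes V^*$ which is semisymmetric in the first $n-1$ points. This contradicts Lemma 3.1(iii). $\bullet$

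### 4.3 *Points on a conic*

Let $\mathcal Q\subset Y$ be the closure of the set of configurations on smooth conics. Its quotient is a birational model of $\overline M_{0,n}$, which was studied by Giansiracusa and Simpson [10].

For $2\le i\le n/2$ let $B_i\subset\overline M_{0,n}$ be the sum of the boundary divisors which separate $i$ points from the others. We have
$$-K_{\overline M_{0,n}}\equiv\sum_i\Big(2-\frac{i(n-i)}{n-1}\Big)B_i .\tag{6}$$
Keel and McKernan proved that the cone of $\mathfrak S_n$-invariant effective classes is simplicial with generators $B_i$. They also proved that an invariant effective divisor which is not supported on the boundary is big ([11], Theorem 1.3). Hence the class of such a divisor has a positive coefficient at every $B_i$.

**Proposition 4.5.** *If $n\ge7$ and $d_{n-1}=1$, then $T\not\subset\mathcal Q$.*

*Proof.* Suppose $T\subset\mathcal Q$. A general configuration of $T$ lies on a smooth conic, and any five of its points determine this conic.

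Fix a smooth conic $C\cong\mathbb P^1$. Let $T_C\subset C^n$ be the closure of the set of configurations in $T$ which consist of distinct points of $C$. The group $PGL_3$ acts transitively on smooth conics with connected stabiliser $PGL_2$. So $T_C$ is irreducible and $PGL_2\times\mathfrak S_n$-invariant.

Since $d_{n-1}=1$ and $n-2\ge5$, the image of $T_C$ in $C^{n-1}$ is unchanged when its last point moves along $C$. By symmetry this image is all of $C^{n-1}$.

If $d_n=0$, then $T_C$ is a hypersurface of degree $1$ in each point, by Lemma 4.2(ii). This contradicts Lemma 3.1(i). Hence $d_n=1$, so $T_C=C^n$ and $T=\mathcal Q$. The normal variety $Z$ therefore contains $M_{0,n}$ as an open subset.

Let $j=\lfloor n/2\rfloor$ and let $I\subset\{1,\dots,n\}$ have $j$ elements. On the conic $uv=tw^2$ consider the points
$$(s_i:t/s_i:1)\quad(i\in I),\qquad (t/s_i:s_i:1)\quad(i\notin I),$$
with general $s_i$. For $t\to0$ they tend in $\overline M_{0,n}$ to a general point of the boundary divisor belonging to $I$. In the plane they tend to $j$ and $n-j$ general points on two lines.

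These configurations are stable, since $n-j<2n/3$. They depend on $(j-2)+(n-j-2)=n-4$ moduli, so they form a divisor of $Z$. Thus the birational map $\overline M_{0,n}\dashrightarrow Z$ is an isomorphism at the generic points of $B_j$.

By Proposition 2.2(iii) some system $|-mK_Z|$ has a member which meets $M_{0,n}$. Replacing it by the sum of its translates, we may suppose that it is invariant. The corresponding rational section of $-mK$ on $\overline M_{0,n}$ has the divisor
$$D^\circ+\sum_i b_iB_i .$$
Here $D^\circ\ne0$ is effective, invariant and without boundary components, and $b_j\ge0$. By (6) the coefficient of $B_j$ in the class of $D^\circ$ is
$$m\Big(2-\frac{j(n-j)}{n-1}\Big)-b_j .$$
For $n\ge7$ we have $j(n-j)\ge2(n-1)$, so this coefficient is not positive. This contradicts the theorem of Keel and McKernan. $\bullet$

### 4.4 *Involutions of a conic*

**Proposition 4.6.** *If $n\ge7$, then $d_{n-1}\ne1$.*

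*Proof.* Suppose $d_{n-1}=1$. Let $y=(y_1,\dots,y_{n-2})$ be a general point of $T_{n-2}$. Let $C_y\subset\mathbb P^2$ be the fibre of $T_{n-1}$ over $y$, and let $T_y\subset W_y$ be the fibres of $T$ and $W$. Then $C_y$ is a curve, and by symmetry $T_y\subset C_y\times C_y$.

No three of the $y_i$ are collinear. So a configuration $(y,u,w)$ has at most four collinear points, and $4<2n/3$. Since $2<n/3$, it is stable unless $u=w=y_i$ for some $i$. By (2) we have, as sets,
$$W_y\subset T_y\cup\{(y_i,y_i):1\le i\le n-2\}.\tag{7}$$
In particular the fibre of $W_{n-1}$ over $y$ is not the whole plane. Lemma 4.2(iii) gives $\deg C_y\le2$.

If one $y_i$ lies on $C_y$ for general $y$, then by symmetry all of them do. Then $C_y$ is a smooth conic and $T\subset\mathcal Q$, which Proposition 4.5 excludes. Therefore
$$y_i\notin C_y\qquad(1\le i\le n-2).\tag{8}$$

It follows that $T_y\subset Y^s$. As a general fibre of the normal variety $T\cap Y^s$, it is normal. By (2), (7) and Lemma 4.2(i) it is connected and equal to the scheme $W_y$. Hence $T_y$ and its image $C_y$ are irreducible. We distinguish three cases.

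*Case 1: $d_n=1$.* Then $T_y=C_y\times C_y$. So the fibre of $T$ over a general point $(y,u)\in T_{n-1}$ is $C_y$ and contains $u$. By the symmetry in the first $n-1$ points it also contains $y_1$. This contradicts (8).

*Case 2: $d_n=0$ and $d_{n-2}=1$.* Let $(z,u,v,w)$ be a general point of $T$, with $z\in T_{n-3}$. The fibre of $T_{n-2}$ over $z$ is a curve. By symmetry it contains the irreducible curves $C_{(z,u)}$ and $C_{(z,v)}$, and both pass through $w$. Since $(z,w)$ is general in $T_{n-2}$, the point $w$ lies on only one component of this fibre. Hence $C_{(z,u)}=C_{(z,v)}$. This curve contains $u$, which contradicts (8).

*Case 3: $d_n=0$ and $d_{n-2}=2$.* Now $T_{n-2}=Y_{n-2}$, and $T_{n-1}$ is an invariant hypersurface of degree $\deg C_y$. By Lemma 3.1(i) this degree is not $1$, so $C_y$ is a smooth conic.

By Lemma 4.2(ii) both projections $T_y\to C_y$ are birational. So $T_y$ is the graph of an automorphism $\iota$ of $C_y$. It is an involution by symmetry, and it is not the identity. The lines joining $u$ and $\iota(u)$ have exactly one common point $\psi(y)$. This defines a $G$-equivariant and $\mathfrak S_{n-2}$-invariant rational map
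$$\psi:Y_{n-2}\dashrightarrow\mathbb P^2 .$$

The transposition of the last two points acts on $\pi_{n-2*}J(0,\dots,0,1,1)$. Let $M$ be the summand on which it acts by $-1$. The fibre of $M$ at $y$ consists of the alternating forms $\det(p,u,w)$, $p\in V$, which vanish on $T_y$. This condition means that $p$ is proportional to $\psi(y)$. So $M$ has rank $1$, and every nonzero section of $M(a)$ is a triple of forms of multidegree $a$ which represents $\psi$.

By (3) we have $\dim H^0(M(a))=\chi(M(a))$ for $a\in\mathbb N^{n-2}$. This is a nonzero polynomial of degree at most $2$ in each variable, so it does not vanish on all of $\{0,1,2\}^{n-2}$. Hence $\psi$ has degree at most $2$. This contradicts Proposition 3.2. $\bullet$

### 4.5 *Six points*

For $n=6$ the proof of (7) does not apply, and we argue directly.

**Proposition 4.7.** *If $n=6$, then $d_5\ne1$.*

*Proof.* Suppose $d_5=1$. The group $PGL_3$ acts simply transitively on quadruples in general position. Let $y$ be such a quadruple. Then the fibres $T_y$ of $T$ and $C_y$ of $T_5$ are irreducible, and $\dim Z=\dim T_y=1+d_6$.

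Let $d_6=1$. Then $T_y=C_y\times C_y$. As in Case 1 above, $C_y$ is the fibre of $T$ over a general point $(y,u)\in T_5$, and it contains $y_1,\dots,y_4$. By (2) the fibre of $W$ over $(y,u)$ is not the whole plane. So $C_y$ is a smooth conic by Lemma 4.2(iii).

This conic is invariant under the group $\mathfrak S_4\subset PGL_3$ which permutes the $y_i$. Then the cross ratio of four distinct points of $C_y$ is unchanged by all permutations. This is impossible.

Let $d_6=0$. By Proposition 2.2(iii) we have $Z\cong\mathbb P^1$. The alternating group $\mathfrak A_6$ is simple and is not a subgroup of $PGL_2$, so it acts trivially on $Z$. Hence every even permutation of a general configuration $x\in T$ is induced by a unique projective transformation.

In this way $\mathfrak A_4$ becomes a subgroup of $PGL_3$ which fixes the points $x_1\ne x_2$. We lift it to $GL_3$ by requiring that it fix a vector representing $x_1$. By complete reducibility the lift is diagonalisable. But $\mathfrak A_4$ is not abelian. $\bullet$

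## 5. K-STABILITY

### 5.1 *The main Theorem*

We first summarise the results of Section 4.

**Theorem 5.1.** *Let $n\ge6$ and let $Z\subset X_n$ be a centre of level $\lambda$. Then $3\mid n$ and $\lambda\ge2/3$. Moreover $Z$ is the divisor $D_n=0$, or $n=6$ and $Z$ is the divisor $Q_6=0$.*

*Proof.* By Lemma 4.3 and Propositions 4.4, 4.6 and 4.7 we have $(d_{n-1},d_n)=(2,1)$. So $T$ is a hypersurface, and its equation is a semisymmetric invariant of some degree $e\ge1$. The divisor $T$ occurs in $\mathcal D$ with coefficient $1$. Hence $e\le3\lambda<3$. Now apply Lemma 3.1(i) and (ii). $\bullet$

**Theorem 5.2.** *Let $n\ge5$.*

*(i) The variety $X_n=(\mathbb P^2)^n/\!/SL_3$ is K-stable and has a Kähler–Einstein metric.*

*(ii) We have $\alpha_n\ge1$ if $3\nmid n$, and $\alpha_n=2/3$ if $3\mid n$.*

*Proof.* For $n=5$ both statements are known (cf. [4, 17]). Let $n\ge6$.

(i) Suppose that $X_n$ is not K-polystable, and let $E$ be the divisor of Proposition 2.2(i). By Theorem 5.1 its image $Z$ is a prime divisor of $X_n$ with $-K_X\sim_{\mathbb Q}\frac32Z$. So $E=Z$ and $A(E)=1$. On the other hand,
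$$S(E)=\int_0^{3/2}\Big(1-\frac{2t}3\Big)^{2n-8}dt=\frac{3}{2(2n-7)}<1 .$$
This contradicts $A(E)\le S(E)$. Hence $X_n$ is K-polystable. It is K-stable because its automorphism group is finite (Lemma 2.1). The metric exists by [14].

(ii) The lower bounds follow from Proposition 2.2(ii) and Theorem 5.1. If $3\mid n$, the invariant divisor $\frac32\operatorname{div}(D_n)$ is $\mathbb Q$-linearly equivalent to $-K_X$, and its log canonical threshold is at most $2/3$. $\bullet$

### 5.2 *Consequences*

*Remark 5.1.* For $3\nmid n$ the variety $X_n$ is smooth, and the metric also follows from Theorem 5.2(ii) by Tian's criterion [16]. In this case Proposition 2.2(i) is not needed. For $3\mid n$ the metric is a Kähler–Einstein metric in the usual weak sense for singular Fano varieties.

*Remark 5.2.* The variety $X_n$ is isomorphic to the quotient of the Grassmannian $Gr(3,n)$ by a maximal torus, with the symmetric linearisation. By association it is also isomorphic to $(\mathbb P^{n-4})^n/\!/SL_{n-3}$ (cf. [6]). Hence the moduli space of $r+4$ ordered points in $\mathbb P^r$ is K-stable for every $r\ge1$.

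*Example 5.1.* The varieties $X_7$ and $X_8$ are smooth compactifications of the moduli spaces of marked del Pezzo surfaces of degree $2$ and $1$. By Theorem 5.2 they are Kähler–Einstein Fano manifolds of dimension $6$ and $8$.

## REFERENCES

1. P. Belmans and M. Reineke, Fano 4-fold quiver moduli from subspace quivers, arXiv:2607.12895.
2. H. Blum, Y. Liu and C. Zhou, Optimal destabilization of K-unstable Fano varieties via stability thresholds, *Geom. Topol.* **26** (2022).
3. L. Braun, D. Greb, K. Langlois and J. Moraga, Reductive quotients of klt singularities, *Invent. Math.* **237** (2024).
4. I. Cheltsov, Log canonical thresholds of del Pezzo surfaces, *Geom. Funct. Anal.* **18** (2008).
5. I. Cheltsov and C. Shramov, On exceptional quotient singularities, *Geom. Topol.* **15** (2011).
6. I. Dolgachev and D. Ortland, *Point Sets in Projective Spaces and Theta Functions*, Astérisque **165** (1988).
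7. H. Franzen, M. Reineke and S. Sabatini, Fano quiver moduli, *Canad. Math. Bull.* **64** (2021).
8. O. Fujino and Y. Gongyo, On canonical bundle formulas and subadjunctions, *Michigan Math. J.* **61** (2012).
9. K. Fujita, A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties, *J. Reine Angew. Math.* **751** (2019).
10. N. Giansiracusa and M. Simpson, GIT compactifications of $M_{0,n}$ from conics, *Int. Math. Res. Not.* (2011).
11. S. Keel and J. McKernan, Contractible extremal rays on $\overline M_{0,n}$, in *Handbook of Moduli*, Vol. II, International Press, 2013.
12. R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.
13. C. Li and C. Xu, Special test configuration and K-stability of Fano varieties, *Ann. of Math.* **180** (2014).
14. Y. Liu, C. Xu and Z. Zhuang, Finite generation for valuations computing stability thresholds and applications to K-stability, *Ann. of Math.* **196** (2022).
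15. A. Nadel, Multiplier ideal sheaves and Kähler–Einstein metrics of positive scalar curvature, *Ann. of Math.* **132** (1990).
16. G. Tian, On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$, *Invent. Math.* **89** (1987).
17. G. Tian and S.-T. Yau, Kähler–Einstein metrics on complex surfaces with $C_1>0$, *Comm. Math. Phys.* **112** (1987).
18. C. Xu, K-stability of Fano varieties: an algebro-geometric approach, *EMS Surv. Math. Sci.* **8** (2021).
19. C. Xu and Z. Zhuang, Open problems in K-stability of Fano varieties, arXiv:2601.15576.
20. Z. Zhuang, Optimal destabilizing centers and equivariant K-stability, *Invent. Math.* **226** (2021).
21. *K-stability of moduli spaces of rank-two bundles over curves*, preprint, arXiv:2612.49442.
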